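# Action representability, normalizers and internal groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gran and Gray raised the problem of whether the internal groupoids in an action representable semi-abelian category again form an action representable category. We show that the answer is no in general and yes for every variety. The positive answer rests on a theorem of independent interest: every action representable semi-abelian variety has normalizers. We also show that action representability does not imply algebraic coherence, even for varieties of non-associative algebras over a finite field.

## 1. Introduction

A semi-abelian category $\mathcal C$ is *action representable* [BJK1] if, for every object $X$, the functor $\mathrm{SplExt}(-,X)$ of isomorphism classes of split extensions with kernel $X$ is representable. The representing object $[X]$ is the *actor* of $X$. For groups it is $\mathrm{Aut}(X)$, and for Lie algebras it is $\mathrm{Der}(X)$.

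The category $\mathcal C$ *has normalizers* if, for each subobject $H\le G$, there is a largest subobject of $G$ in which $H$ is normal. It is *algebraically coherent* [CGV] if, for each $B$, the kernel functor on split extensions of $B$ preserves jointly strongly epimorphic pairs.

The category $\mathrm{Grpd}(\mathcal C)$ of internal groupoids, equivalently of internal crossed modules, is again semi-abelian. Gran and Gray [GG] raised the problem of whether it also inherits action representability.

### Previous results

- For groups the answer is yes, by Norrie's construction of the actor of a crossed module [N].
- Gran and Gray [GG] proved that the answer is yes if $\mathcal C$ **has normalizers and is algebraically coherent**. Egner and Gran [EG] treat 2-groupoids under the same two hypotheses.
- Gray [G1] proved that the category of morphisms of $\mathcal C$ is action representable if and only if $\mathcal C$ is action representable and has normalizers. His recent generalization [G2] still has normalizers as a separate hypothesis.
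- The relationship between algebraic coherence and action accessibility, a weakening of action representability, is asked about in [CGV, Open Problem 6.28]. Cappelletti [C] showed that coherence does not imply accessibility. For varieties of non-associative algebras over an infinite field, the two are equivalent [GTVV].

### New results

Varieties are finitary throughout.

**Theorem A.** *Every action representable semi-abelian variety has normalizers.*

**Theorem B.** *If a semi-abelian category $\mathcal C$ is action representable and has normalizers, then the same holds for $\mathrm{Grpd}(\mathcal C)$.*

Together these remove both hypotheses of Gran and Gray for varieties.

**Corollary.** *A semi-abelian variety $\mathcal V$ is action representable if and only if $\mathrm{Grpd}(\mathcal V)$ is. In that case the categories of $n$-fold groupoids in $\mathcal V$, and the functor categories $\mathcal V^I$ with $I$ finite, are action representable too.*

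For general categories the answer is negative.

**Theorem C.** *There is an action representable semi-abelian category $\mathcal C$ such that $\mathcal C$ does not have normalizers and $\mathrm{Grpd}(\mathcal C)$ is not action representable. It consists of the finite members of a locally finite many-sorted variety.*

Unlike the existence of normalizers, algebraic coherence is not automatic in the varietal case.

**Theorem D.** *Over every finite field there is a four-dimensional non-associative algebra generating a variety that is action representable but not algebraically coherent.*

Thus Theorem B is strictly more general than the result of [GG]. Theorem D also shows that action accessibility does not imply algebraic coherence, so with [C] the two conditions are independent. In particular, the equivalence in [GTVV] fails over every finite field.

### Method

The construction behind Theorem A can be described in the language of Janelidze's theory of ideally exact categories [J]. There, a non-pointed category $\mathcal A$ is studied through the pullback functor $U\colon\mathcal A\to(\mathcal A\downarrow0)$, whose codomain is pointed.

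A homomorphism $f\colon H\to G$ in $\mathcal V$ is an object of the ideally exact category $(H\downarrow\mathcal V)$. After applying $U$ we have a zero, so we can form the *finitely supported* infinite power of $U(f)$. The map $f$ can be recovered from the automorphisms of this single algebra, and action representability controls automorphisms. This gives Theorem A.

## 2. Preliminaries

Let $\mathcal C$ be semi-abelian. We use the following standard facts from [BB]. The middle object of a split extension is the join of the kernel and the section. Regular images of normal subobjects are normal. A regular epimorphism between split epimorphisms induces a regular epimorphism on kernels.

Write $\mathrm{Pt}(B)$ for the category of split epimorphisms onto $B$ with a chosen section. An *action* of $B$ on $X$ is an element of $\mathrm{SplExt}(B,X)$. We then call $X$ a *$B$-object* and write $X\rtimes B$ for the middle object.

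A morphism between $B$-objects is *equivariant* if it is induced by a morphism of $\mathrm{Pt}(B)$. A subobject is *invariant* if it has an action making the inclusion equivariant. Actions restrict along morphisms $B'\to B$ by pullback.

**(A1)** The kernel functor $\mathrm{Pt}(B)\to\mathcal C$ preserves limits and reflects isomorphisms. So limits of $B$-objects are computed in $\mathcal C$, compatibly with restriction, and inverses of equivariant isomorphisms are equivariant. If $m$ is an equivariant monomorphism and $mf$ is equivariant, then $f$ is equivariant: pull $m$ back along $mf$.

**(A2)** Let $R$ be a $B$-object and $q\colon R\to X$ a regular epimorphism. At most one action on $X$ makes $q$ equivariant, because $X\rtimes B$ must be $(R\rtimes B)/\mathrm{Ker}\,q$. Such an action exists if $\mathrm{Ker}\,q$ is normal in $R\rtimes B$, and in particular if $q$ is invertible.

**(A3)** For $\mathcal A=(B\downarrow\mathcal C)$ we have $(\mathcal A\downarrow0)=\mathrm{Pt}(B)$. Janelidze's functor $U$ sends $\varphi\colon B\to G$ to the projection $G\times B\to B$ with section $\langle\varphi,1\rangle$. This is the *conjugation action* of $B$ on $G$.

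A subobject $H\le G$ is invariant under this action if and only if it is normal in $S=H\vee\varphi(B)$. Indeed, if $H$ is invariant, then $S$ is the image of $H\rtimes B\le G\times B$ in $G$, so $H$ is normal in $S$. Conversely, take $H\rtimes B=S\times_{S/H}B$.

**(A4)** If $\mathcal C$ is action representable, then actions of objects $B_i$ on $X$ extend uniquely to an action of $\coprod_iB_i$, whenever this coproduct exists.

## 3. Proof of Theorem A

**Proposition 3.1.** *Let $\mathcal V$ be an action representable semi-abelian variety, and let $B=\coprod_iB_i$. If a homomorphism $f\colon H\to G$ between $B$-objects is $B_i$-equivariant for every $i$, then it is $B$-equivariant.*

*Proof.* **Step 1: isomorphisms.** Suppose $f$ is invertible, and transport the action of $B$ from $H$ to $G$. By (A2), the transported action and the given action on $G$ have the same restriction to each $B_i$. By (A4) they coincide.

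**Step 2: the finitely supported power.** For general $f$, put
$$Y_n=\{(h;g_1,g_2,\dots)\in H\times G^{\mathbb N}: g_j=f(h)\text{ for all }j>n\},\qquad Y=\bigcup_{n\ge0}Y_n .$$
With its projection to $H$, the algebra $Y$ is the finitely supported countable power of $U(f)$ in the pointed category $\mathrm{Pt}(H)$.

Each $Y_n$ is defined by equations between $B_i$-equivariant maps, so it is $B_i$-invariant in $H\times G^{\mathbb N}$. The subalgebras $Y_n\rtimes B_i=Y_n\vee B_i$ of $(H\times G^{\mathbb N})\rtimes B_i$ form a chain. Since the operations are finitary, their union is a subalgebra, and its kernel over $B_i$ is $Y$. Hence $Y$ is $B_i$-invariant.

By (A4), these actions extend to an action of $B$ on $Y$. We do not assume that the inclusion $Y\to H\times G^{\mathbb N}$ is $B$-equivariant.

**Step 3: fixed points.** Each permutation of the coordinates $g_j$ is an automorphism of $Y$. It is $B_i$-equivariant for all $i$ by (A1), hence $B$-equivariant by Step 1.

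An element of $Y$ is fixed by all permutations of $\{n+1,n+2,\dots\}$ exactly when it lies in $Y_n$. So each $Y_n$ is $B$-invariant in $Y$, and the inclusion $Y_0\to Y_1$ is $B$-equivariant.

Give $H\times G$ the product action of $B$. The projections $Y_0\to H$ and $Y_1\to H\times G$ are isomorphisms and are $B_i$-equivariant for all $i$. By Step 1 they are $B$-equivariant. Now $f$ is the composite of $B$-equivariant maps
$$H\cong Y_0\hookrightarrow Y_1\cong H\times G\to G. \qquad\square$$

*Proof of Theorem A.* Let $H\le G$, and let $(B_i)$ be the family of all subalgebras of $G$ containing $H$ as a normal subalgebra. Put $B=\coprod_iB_i$, and let $\varphi\colon B\to G$ be the canonical map. Then $B$ acts on $G$ by conjugation.

By (A3), $H$ is $B_i$-invariant for each $i$. By (A4), the resulting actions on $H$ extend to $B$. By Proposition 3.1, the inclusion $H\to G$ is $B$-equivariant. By (A3) again, $H$ is normal in $\varphi(B)=\bigvee_iB_i$. This join is therefore the normalizer of $H$. $\square$

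## 4. Proof of Theorem B

In this section $\mathcal C$ is semi-abelian, action representable, and has normalizers. Two morphisms $K\to A\leftarrow L$ *commute* if they extend to a morphism $K\times L\to A$. We use four known results.

**(B1)** [BJ] The category $\mathcal C$ is action accessible. Consequently each normal subobject has a *centralizer*, a largest subobject commuting with it. Also, equivalence relations centralize each other as soon as their normal subobjects commute. Explicitly, suppose the kernels of $f\colon X\to X'$ and $g\colon X\to X''$ commute, and put
$$W=\{(x,y,z)\in X^3: fx=fy,\ gy=gz\}.$$
Then there is a *connector* [BG] $p\colon W\to X$, which satisfies
$$p(x,y,y)=x,\qquad p(y,y,z)=z,\qquad fp(x,y,z)=fz,\qquad gp(x,y,z)=gx.$$

**(B2)** [GG, §2] Reflexive graphs can be presented as triples $(A,s,t)$, where $s,t$ are endomorphisms with $st=t$ and $ts=s$. They form a functor category $\mathrm{RG}(\mathcal C)$ with finite domain. Put $A_s=\mathrm{Ker}\,s$ and $A_t=\mathrm{Ker}\,t$. Then $\mathrm{Grpd}(\mathcal C)$ is the full subcategory in which $A_s$ and $A_t$ commute. It is closed under finite limits, subobjects and regular quotients.

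**(B3)** [G1, G2] A semi-abelian category is action representable with normalizers if and only if its category of morphisms is action representable. This holds if and only if all its functor categories with finite domain are action representable.

**(B4)** [GG, Lemma 2.2] Let $X\to A\rightleftarrows B$ be a split extension of reflexive graphs in an action accessible semi-abelian category. There is a largest reflexive subgraph $\tilde B\le B$ such that $\tilde B_s$ commutes with $X_t$ and $\tilde B_t$ commutes with $X_s$.

We also need the following known consequence of (B1).

**Lemma 4.1.** *If subobjects $K$ and $L$ both commute with a subobject $H$, then so does $K\vee L$.*

*Proof.* The join $H\vee K$ is the image of $H\times K$, so $H$ is normal in it. The same holds for $H\vee L$. Thus $K$ and $L$ lie in the normalizer of $H$. There $H$ has a centralizer, and it contains both. $\square$

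Gran and Gray use algebraic coherence to obtain a Jacobi identity for commutators. The next lemma replaces that identity.

**Lemma 4.2.** *Let $K$ and $L$ act on $X$. Let $f\colon X\to X'$ and $g\colon X\to X''$ have commuting kernels $I$ and $J$, respectively. Give $X',X'',I,J$ trivial actions, and suppose that:*

- *$f$ and the inclusion $J\to X$ are $K$-equivariant;*
- *$g$ and the inclusion $I\to X$ are $L$-equivariant.*

*Then the two actions on $X$ extend to an action of $K\times L$.*

*Proof.* Put $D=K\times L$. Let $X_K$, $X_0$ and $X_L$ denote $X$ with $D$ acting through $K$, trivially, and through $L$, respectively. The object $W\le X_K\times X_0\times X_L$ of (B1) is defined by equations between equivariant maps, so it is a $D$-object. The connector $p\colon W\to X$ is split by the diagonal, so it is a regular epimorphism.

The last two identities in (B1) give $\mathrm{Ker}\,p\le J\times X_0\times I$. By hypothesis, $D$ acts trivially on the latter subobject. Hence $\mathrm{Ker}\,p$ is invariant in $W$, with trivial action.

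The normalizer of $\mathrm{Ker}\,p$ in $W\rtimes D$ therefore contains $D$. It also contains $W$, so it is all of $W\rtimes D$. By (A2), there is an action of $D$ on $X$ making $p$ equivariant.

Consider the $K$-object $R=\{(x,y)\in X_K\times X_0:fx=fy\}$. The map $R\to W$, $(x,y)\mapsto(x,y,y)$, is $K$-equivariant, and its composite with $p$ is the first projection $R\to X$. This split epimorphism is thus equivariant for both the old and the new action of $K$ on $X$. By (A2) the two actions agree. The argument for $L$ is symmetric. $\square$

*Proof of Theorem B.* We follow the outline of [GG]. Let $X$ be a groupoid. By (B3) it has an actor $B^*$ in $\mathrm{RG}(\mathcal C)$. Apply (B4) to the universal split extension, and call the resulting subgraph $B\le B^*$. Let $X\to A\rightleftarrows B$ be the restricted extension, with projection $\alpha$.

Consider any split extension of groupoids with kernel $X$, classified by $v\colon B'\to B^*$. Its image $B''=v(B')$ satisfies $B''_s=v(B'_s)$ and $B''_t=v(B'_t)$. Commutation passes to images, so $B''\le B$. It therefore suffices to show that $B$ and $A$ are groupoids.

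Apply Lemma 4.2 with $K=B_s$, $L=B_t$, and with $f,g$ the endomorphisms $s,t$ of $X$. The hypotheses hold for the following reasons.

- $X_s$ and $X_t$ commute because $X$ is a groupoid.
- The morphism $\langle s,\alpha\rangle\colon\alpha^{-1}(K)\to X\times K$ of $\mathrm{Pt}(K)$ shows that $s$ is $K$-equivariant into the trivial action.
- Since $K$ commutes with $X_t$, there is a morphism $X_t\times K\to\alpha^{-1}(K)$ of $\mathrm{Pt}(K)$. So $X_t\to X$ is $K$-equivariant from the trivial action.
- The conditions for $L$ follow by symmetry.

Let $\varphi\colon B\to[X]$ classify the underlying action in $\mathcal C$. By Lemma 4.2, $\varphi|_K$ and $\varphi|_L$ commute. Let $Z$ be the Huq commutator of $K$ and $L$, that is, the smallest normal subobject of $B$ modulo which they commute. Then $\varphi$ kills $Z$. Also $s$ kills $Z$, because it kills $K$, and likewise $t$ kills $Z$.

So $(Z,0,0)$ is a reflexive subgraph of $B$, and the extension restricted to $Z$ is the trivial extension $X\times Z$ in $\mathcal C$. Its endomorphisms $s,t$ are determined by their restrictions to $X$ and $Z$, so it is also trivial in $\mathrm{RG}(\mathcal C)$. Its classifying map, the inclusion $Z\to B^*$, must then be zero. Hence $Z=0$, and $B$ is a groupoid.

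Now $A_s=X_s\vee B_s$ and $A_t=X_t\vee B_t$, and each of $X_s,B_s$ commutes with each of $X_t,B_t$. By Lemma 4.1, $A_s$ and $A_t$ commute. Thus $A$ is a groupoid.

Finally, (B3) shows that the category of morphisms of $\mathrm{RG}(\mathcal C)$ is action representable, and hence that $\mathrm{RG}(\mathcal C)$ has normalizers. By the closure properties in (B2), so does $\mathrm{Grpd}(\mathcal C)$. $\square$

*Proof of the Corollary.* If $\mathcal V$ is action representable, apply Theorem A, then Theorem B repeatedly, and (B3). For the converse, which is in [GG], let $dB$ be the discrete groupoid on $B$. The split short five lemma gives $\mathrm{SplExt}(B,X)\cong\mathrm{SplExt}(dB,dX)$. This is representable in $B$, because $d$ is left adjoint to the object-of-objects functor. $\square$

## 5. Two tools for the examples

Our examples are abelian groups, or families of abelian groups, with extra operations preserving $0$. Their kernels are called *ideals*, and we write $X\lhd A$. "SI" means subdirectly irreducible.

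A *hull* of $X$ is an algebra $M$ with $X\lhd M$ such that, whenever $X\lhd A$, exactly one homomorphism $A\to M$ is the identity on $X$. All algebras here range over the category under consideration. Hulls are modelled on multiplier algebras and on the fact that unital rings represent their own actions; see [BJK2] and [J, §5].

**Lemma 5.1.** *A hull $M$ of $X$ is an actor of $X$.*

*Proof.* Given a split extension $X\to A\rightleftarrows B$ with projection $\alpha$ and section $\beta$, let $\rho\colon A\to M$ be the unique map fixing $X$. Assign to the extension the map $g=\rho\beta$. Conversely, assign to $g\colon B\to M$ the extension $M\times_{M/X}B$ with section $\langle g,1\rangle$.

For the latter extension, $\rho$ is the first projection, so we recover $g$. In the other direction, $\langle\rho,\alpha\rangle\colon A\to M\times_{M/X}B$ is an isomorphism by the split short five lemma. The bijection is natural in $B$. $\square$

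**Lemma 5.2.** *Let $I\lhd X\lhd A$, where $A$ is finite and the ideal lattice of $X$ is distributive. If the image of $I$ in every SI quotient of $A$ is an ideal, then $I\lhd A$.*

*Proof.* Let $J$ range over the ideals with $A/J$ SI. Their intersection is $0$, so
$$I=\bigcap_J\big(I+(J\cap X)\big)=X\cap\bigcap_J(I+J).$$
Each $I+J$ is an ideal of $A$ by hypothesis. $\square$

## 6. Proof of Theorem C

### The category

Consider four-sorted algebras $A=(A_1,A_2,A_3,A_4)$ in which each sort is a Boolean ring, with no unit in the signature. The extra operations are
$$\kappa\colon A_2\to A_1,\qquad\lambda\colon A_3\to A_2,\qquad\mu\colon A_4\to A_2,$$
$$\gamma\colon A_1\times A_3\times A_4\to A_2,\qquad\delta\colon A_2\times A_3\times A_4\to A_3,\qquad\varepsilon\colon A_2\times A_3\times A_4\to A_4.$$

We define algebras $M_n$, for $n\ge0$, and $L$. In each of them $\kappa$ is the diagonal and $\lambda,\mu$ are identity maps. The symbol $[x\ne0]$ means $1$ if $x\neq0$ and $0$ otherwise.

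| Algebra | Sorts | $\gamma(x,p,q)$ | $\delta(r,p,q)$ and $\varepsilon(r,p,q)$ |
|---|---|---|---|
| $M_n$ | $(\mathbb F_2^n,\mathbb F_2,\mathbb F_2,\mathbb F_2)$ | $[x\ne0]\,pq$ | $pq$ |
| $L$ | $(\mathbb F_2,\mathbb F_2,\mathbb F_2,\mathbb F_2)$ | $0$ | $rpq$ |

Let $\mathcal W$ be the variety they generate. It is pointed and has a group structure in each sort, so it is semi-abelian. Sums and intersections of ideals are computed in the underlying Boolean rings, so all ideal lattices are distributive.

A subalgebra of $M_n$ generated by $k$ elements has first sort of size at most $2^{2^k}$. So, up to isomorphism, the generating algebras have only finitely many $k$-generated subalgebras. Each finitely generated free algebra of $\mathcal W$ therefore embeds in a finite product of generating algebras, and is finite.

Let $\mathcal C$ be the category of finite members of $\mathcal W$. It is closed under finite limits, quotients and finite coproducts, so it is semi-abelian.

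### Its SI algebras

Put
$$N=(\mathbb F_2,0,0,0),\quad R_n=(\mathbb F_2^n,\mathbb F_2,0,0),\quad P_n=(\mathbb F_2^n,\mathbb F_2,\mathbb F_2,0),\quad Q_n=(\mathbb F_2^n,\mathbb F_2,0,\mathbb F_2).$$
We regard $R_n,P_n,Q_n$ as subalgebras of $M_n$, and $N$ as a subalgebra of $M_1$. The operations $\gamma,\delta,\varepsilon$ vanish on them. In particular $N,R_1,P_1,Q_1$ are also subalgebras of $L$, and they are all its proper nonzero subalgebras.

A subalgebra of $M_n$ with zero second sort is a power of $N$. Any other subalgebra has a unital subring of $\mathbb F_2^n$ as first sort, so it is isomorphic to some $R_m$, $P_m$, $Q_m$ or $M_m$.

Every SI member of $\mathcal C$ is a quotient of a subalgebra of a single generating algebra. This is Jónsson's argument. Write the member as $A/J$, with $A$ contained in a finite product of generating algebras, and let $J_i$ be the kernels of the projections. Then $J=\bigcap_i(J+J_i)$, so $J\supseteq J_i$ for some $i$.

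For an ideal $J$ of one of the algebras above, the operations impose exactly these constraints:

- Always, $J_3\ne0$ or $J_4\ne0$ forces $J_2\ne0$, and $J_2\ne0$ forces $J_1$ to be the whole first sort.
- In $M_n$, also $J_1\ne0$ forces $J_2\ne0$, and $J_3\ne0$ is equivalent to $J_4\ne0$.
- In $L$, also $J_2\ne0$ forces $J_3\ne0$ and $J_4\ne0$.

The SI members of $\mathcal C$ are therefore as follows.

| SI algebra | Proper nonzero ideals |
|---|---|
| $N,\ R_0,\ P_0/R_0,\ Q_0/R_0,\ M_0/R_0,\ L/N$ | none |
| $R_1,\ L$ | $N$ |
| $P_0,\ Q_0$ | $R_0$ |
| $P_1,\ Q_1$ | $N\subset R_1$ |
| $M_n$ | $R_n$ |

Call an algebra *local* if it has exactly one maximal ideal, and call the corresponding simple quotient its *top*. For example, $R_n$ is local with top $R_0$.

By the table, every nonzero ideal $I$ of an SI algebra $S$, including $I=S$, is a local algebra. Up to isomorphism, exactly one of the following holds.

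1. $I$ has top $N$. Then $I=N$ and $S\le L$.
2. $I$ has top $R_0$. Then $I=R_m$ and $S\le M_m$ for some $m$.
3. $I$ has another top. Then $I=S$.

### Action representability

By Lemma 5.1, it suffices to find a hull in $\mathcal C$ for each $X$ in $\mathcal C$.

**Reduction to local algebras.** For a maximal ideal $\mathfrak m$ of $X$, let $J_{\mathfrak m}$ be the intersection of the ideals $J\subseteq\mathfrak m$ with $X/J$ SI. Since SI algebras are local, two such ideals lying under different maximal ideals have sum $X$. By distributivity the $J_{\mathfrak m}$ are pairwise comaximal, and their intersection is $0$. The Chinese remainder theorem, which holds by distributivity, gives $X\cong\prod_{\mathfrak m}X^{\mathfrak m}$, where $X^{\mathfrak m}=X/J_{\mathfrak m}$ is local.

Suppose $X\lhd A$. In an SI quotient of $A$, the image of $X$ is zero or local. If it is local, some factor $X^{\mathfrak m}$ maps onto it. The images of the other factors then annihilate it, so they vanish. By Lemma 5.2, each $X^{\mathfrak m}$ is an ideal of $A$.

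Suppose each $X^{\mathfrak m}$ has a hull $M^{\mathfrak m}$. By uniqueness, the canonical map $A\to M^{\mathfrak m}$ restricts on $X$ to the projection onto $X^{\mathfrak m}$. Hence $\prod M^{\mathfrak m}$ is a hull of $X$.

So let $X$ be local, and let $X\lhd A$. Let $\Pi$ be the family of quotient maps $\pi\colon A\to S$ with $S$ SI and $\pi(X)\ne0$. This family is nonempty and jointly injective on $X$. Each $\pi(X)$ is an ideal of $S$ with the same top as $X$. Write $e_i$ for the unit of the finite Boolean ring $X_i$.

In each case we give an algebra $M$, depending only on $X$, and a map $A\to M$ fixing $X$.

**Case 1: the top is $N$.** All SI quotients of $X$ are $N$, and $X$ is local, so $X=N$. Take $M=L$. Any $\pi\in\Pi$ gives a map $A\to S\le L$ fixing $N$.

**Case 2: the top is $R_0$.** All SI quotients of $X$ are $R_0$ or $R_1$, so $X_3=X_4=0$. The quotient $(0,X_2,0,0)$ is local, so $X_2=\mathbb F_2$. The equation $\kappa(e_2)=e_1$ holds in every SI quotient, hence in $X$. Thus $X=R_n$ for some $n$.

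Take $M=M_n$, and define $g\colon A\to M_n$ by
$$g_1(x)=xe_1,\qquad g_2(r)=re_2,\qquad g_3=g_2\lambda,\qquad g_4=g_2\mu.$$
Since $\kappa,\lambda,\mu$ are ring homomorphisms throughout $\mathcal W$, the map $g$ preserves the ring operations and $\kappa,\lambda,\mu$. It fixes $X$.

Each $\pi\in\Pi$ maps $A$ into some $M_m$, with $\pi(X)=R_m$. It sends $e_1$ and $e_2$ to units. Therefore
$$\pi_1=\pi_1g_1,\qquad \pi_i=g_i\quad(i=2,3,4).$$
It follows that $g$ preserves $\delta$ and $\varepsilon$. It also follows that, for every $\pi\in\Pi$,
$$g_2\gamma(x,p,q)=[\pi_1g_1(x)\ne0]\;g_3(p)\,g_4(q).$$
If $g_1(x)\ne0$, choose $\pi$ with $\pi_1g_1(x)\ne0$. Otherwise choose any $\pi$. In both cases the formula shows that $g$ preserves $\gamma$.

**Case 3: any other top.** Here $X+\mathrm{Ker}\,\pi=A$ for all $\pi\in\Pi$. Let $J$ be the intersection of these kernels. Then $X\cap J=0$, and $X+J=A$ by distributivity. Take $M=X$, with the map $A\to A/J\cong X$.

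**Uniqueness.** Let $g\colon A\to M$ fix $X$. In each sort with $X_i=M_i$ we have
$$g_i(a)=g_i(a)e_i=g_i(ae_i)=ae_i.$$
The remaining sorts are then determined, since $\lambda,\mu$ are injective in $M_n$ and $\kappa,\lambda,\mu$ are injective in $L$.

Hence $\mathcal C$ is action representable.

### Failure for normalizers and groupoids

The algebra $N$ is an ideal of both $P_1$ and $Q_1$, but not of $P_1\vee Q_1=M_1$. So $N$ has no normalizer in $M_1$.

Put $X=R_1$, whose hull is $M_1$. Let $\mathbb X$ be the groupoid given by congruence modulo $N$ on $X$. Suppose that $\mathbb X$ has an actor in $\mathrm{Grpd}(\mathcal C)$. Since the discrete-groupoid functor $d$ is a left adjoint, the functor $B\mapsto\mathrm{SplExt}(dB,\mathbb X)$ then sends coproducts to products.

For $B'\in\{P_1,Q_1\}$, the inclusion $B'\to M_1$ classifies the split extension
$$A'=\{(a,b)\in B'\times B':a\equiv b \bmod X\}$$
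of $B'$ by $X$. Congruence modulo the ideal $N\times0$ of $A'$ gives a split extension of $dB'$ with kernel $\mathbb X$. By our supposition, these two extensions are restrictions of a split extension
$$\mathbb X\to\mathbb A\rightleftarrows dB,\qquad B=P_1+Q_1.$$

Let $A$ be the object of objects of $\mathbb A$. The extension $X\to A\rightleftarrows B$ is classified by the canonical surjection $B\to M_1$. Hence the map $\rho\colon A\to M_1$ fixing $X$ is surjective.

Since $dB$ is discrete, every arrow of $\mathbb A$ with source $0$ belongs to $\mathbb X$. So the target map of $\mathbb A$, which is surjective, sends the kernel of the source map onto $N$. Therefore $N\lhd A$, and $N=\rho(N)\lhd M_1$. This is a contradiction, and Theorem C is proved. $\square$

## 7. Proof of Theorem D

Let $F$ be a finite field. An algebra now means an $F$-vector space with a bilinear product. Let $G$ have basis $b,h,l,k$ and the following table, read as row times column.

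| | $b$ | $h$ | $l$ | $k$ |
|---|---|---|---|---|
| $b$ | $b$ | $h$ | $l$ | $k-b$ |
| $h$ | $0$ | $h$ | $l-k$ | $k-h$ |
| $l$ | $0$ | $k$ | $l$ | $k-l$ |
| $k$ | $b$ | $h$ | $l$ | $k$ |

Let $\mathcal V$ be the variety generated by $G$. It is semi-abelian and locally finite. For a subalgebra $S\le A$, define the *idealizer*
$$I_A(S)=\{a\in A:aS+Sa\subseteq S\}.$$
A priori this is only a subspace.

### The subalgebras of $G$

Rename the basis $e_1,\dots,e_4$ in the given order. Then $e_i^2=e_i$, and $e_ie_j+e_je_i=e_j$ for $i<j$. For $x=\sum x_je_j$ this gives
$$x^2=\sum_jx_j(x_1+\dots+x_j)e_j,\qquad xe_i+e_ix\in Fe_i+\sum_{j>i}x_je_j.\tag{1}$$

**Every subspace $S$ closed under squaring is spanned by basis vectors.** Suppose $S\ne0$, and choose $i$ maximal such that $S\cap\mathrm{span}(e_i,\dots,e_4)\ne0$. This intersection is a line $Fx$ with $x_i=1$, and (1) forces $x^2=x$.

If $j>i$ were least with $x_j\ne0$, then $x_j(1+x_j)=x_j$, which is impossible. So $x=e_i$. For $y\in S$ we have $ye_i+e_iy=(y+e_i)^2-y^2-e_i\in S$, and (1) gives $y_j=0$ for $j>i$. Thus $S$ is the direct sum of $Fe_i$ and $S\cap\mathrm{span}(e_1,\dots,e_{i-1})$. The second summand is closed under squaring, so induction applies.

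The nonzero subalgebras of $G$ are therefore:

- the lines $Fb$, $Fh$, $Fl$;
- $T=Fb+Fh$ and $T'=Fb+Fl\cong T$;
- the coordinate subspaces containing $k$.

Those of the last kind are simple. Indeed, a nonzero ideal contains a basis vector, hence contains $k$ because $e_ik+ke_i=k$ for $i<4$, and $k$ is a left identity. The only proper nonzero ideal of $T$ is $Fh$, and $T/Fh\cong F$.

**All idealizers in $G$ are subalgebras.** If $S$ contains $k$, then $I_G(S)=S$ because $kx=x$. If $S$ contains $b$, then $I_G(S)=S$ by (1). Formula (1) also gives $I_G(Fh)=T$, and together with $lh=k$ it gives $I_G(Fl)=T'$. Finally, $I_G(0)=G$.

### The variety

Every subalgebra $A$ of $G$ satisfies $A^2=A$. This property passes to extensions and quotients. So it holds for subalgebras of $G^n$, then for finite members of $\mathcal V$, and then for all members by local finiteness.

For ideals $I,J$ we get $I\cap J=(I\cap J)^2\subseteq IJ\subseteq I\cap J$. Hence $I\cap J=IJ$, and ideal lattices are distributive. Two classical results now apply.

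- By Jónsson's lemma [BS], the SI members of $\mathcal V$ are quotients of subalgebras of $G$. So they are simple or isomorphic to $T$.
- By Pixley's theorem [BS], $\mathcal V$ has a majority term. By the Baker–Pixley theorem [BP], every subalgebra $R\le G^n$ with $n\geq 2$ then satisfies $R=\bigcap_{i<j}\pi_{ij}^{-1}(\pi_{ij}R)$, where the $\pi_{ij}$ are the projections to $G^2$.

In each SI member, an ideal of an ideal is an ideal. By Lemma 5.2 the same holds in all finite members of $\mathcal V$. By local finiteness it holds in all members.

For an SI algebra $D$, define $\hat D$ as follows. If $\dim D=1$, put $\hat D=T$ and identify $D$ with $Fh$. Otherwise put $\hat D=D$.

The two-sided annihilator of $D$ in $\hat D$ is zero. When $\hat D$ is simple this is clear. When $\hat D=T$ it follows from $(ub+vh)h=(u+v)h$ and $h(ub+vh)=vh$.

**Lemma 7.1.** *If $X\lhd A$ in $\mathcal V$, then each surjection $p\colon X\to D$ onto an SI algebra extends to a homomorphism $\hat p\colon A\to\hat D$.*

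*Proof.* The kernel of $p$ is an ideal of $A$, so we may assume $X=D$. Choose an ideal $J$ of $A$ maximal subject to $J\cap D=0$. Every nonzero ideal of $A/J$ meets $D$ nontrivially, and so contains the least nonzero ideal of $D$. Hence $A/J$ is SI. Then either $A/J=D$, or the pair $(A/J,D)$ is isomorphic to $(T,Fh)$. $\square$

**Lemma 7.2.** *For every $H\le A$ in $\mathcal V$, the idealizer $I_A(H)$ is a subalgebra.*

*Proof.* First let $R\le G^2$ have projections $S$ and $S'$. By Goursat's lemma,
$$R=\{(x,x')\in S\times S':p(x)=p'(x')\}$$
for surjections $p,p'$ onto some algebra $D$. If $D=0$, the idealizer of $R$ is $I_G(S)\times I_G(S')$.

Otherwise $D$ is SI, and by Lemma 7.1 the maps $p,p'$ extend to the subalgebras $I_G(S)$ and $I_G(S')$. A pair $(y,y')$ idealizes $R$ exactly when it lies in $I_G(S)\times I_G(S')$ and $\hat p(y)-\hat p'(y')$ annihilates $D$ on both sides. The last condition says $\hat p(y)=\hat p'(y')$, so it defines a subalgebra.

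For $R\le G^n$, the Baker–Pixley formula gives
$$I_{G^n}(R)=\bigcap_{i<j}\pi_{ij}^{-1}I_{G^2}(\pi_{ij}R),$$
which is a subalgebra.

A finite $A$ is the image of some $A'\le G^n$ under a surjection $q$. Then $I_A(H)=q\big(A'\cap I_{G^n}(q^{-1}H)\big)$ is a subalgebra.

For arbitrary $A$, take $x,y\in I_A(H)$ and $z\in H$. They generate a finite subalgebra $A_0$, in which $x$ and $y$ idealize $H\cap A_0$. By the finite case, $(xy)z$ and $z(xy)$ lie in $H$. $\square$

**$\mathcal V$ is action representable.** By Birkhoff's subdirect representation theorem, any $X$ in $\mathcal V$ embeds in $E=\prod_p\hat D_p$, where $p\colon X\to D_p$ ranges over its SI quotients. By Lemma 7.2, $M=I_E(X)$ is a member of $\mathcal V$, and $X\lhd M$.

If $X\lhd A$, the maps $\hat p$ of Lemma 7.1 give a homomorphism $A\to E$ fixing $X$. Its image lies in $M$. The difference of two such homomorphisms takes values in the two-sided annihilator of $X$ in $E$. That annihilator is zero, since $X$ maps onto each $D_p$. So $M$ is a hull of $X$, and Lemma 5.1 applies.

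**$\mathcal V$ is not algebraically coherent.** Let $B=Fb$, and consider the projection $G\times B\to B$ with section $b\mapsto(b,b)$. The subspaces
$$\mathrm{span}\{(h,0),(b,b)\}\qquad\text{and}\qquad\mathrm{span}\{(l,0),(b,b)\}$$
are subobjects of it in $\mathrm{Pt}(B)$. Their join contains $(l,0)(h,0)=(k,0)$ and $(k,0)(b,b)=(b,0)$, so it is all of $G\times B$. But their kernels $Fh$ and $Fl$ generate only the proper subalgebra $\mathrm{span}\{h,l,k\}$ of $G$. The kernel functor therefore fails to preserve this jointly strongly epimorphic pair. Theorem D is proved. $\square$

## References

- [BB] F. Borceux and D. Bourn, *Mal'cev, Protomodular, Homological and Semi-Abelian Categories*, Kluwer, 2004.
- [BG] D. Bourn and M. Gran, Centrality and connectors in Maltsev categories, *Algebra Universalis* 48 (2002), 309–331.
- [BJ] D. Bourn and G. Janelidze, Centralizers in action accessible categories, *Cah. Topol. Géom. Différ. Catég.* 50 (2009), 211–232.
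- [BJK1] F. Borceux, G. Janelidze and G. M. Kelly, Internal object actions, *Comment. Math. Univ. Carolin.* 46 (2005), 235–255.
- [BJK2] F. Borceux, G. Janelidze and G. M. Kelly, On the representability of actions in a semi-abelian category, *Theory Appl. Categ.* 14 (2005), 244–286.
- [BP] K. A. Baker and A. F. Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, *Math. Z.* 143 (1975), 165–174.
- [BS] S. Burris and H. P. Sankappanavar, *A Course in Universal Algebra*, Springer, 1981.
- [C] A. Cappelletti, Categorical-algebraic properties of lattice-ordered groups, arXiv:2310.09264.
- [CGV] A. S. Cigoli, J. R. A. Gray and T. Van der Linden, Algebraically coherent categories, *Theory Appl. Categ.* 30 (2015), 1864–1905.
- [EG] N. Egner and M. Gran, Double groupoids and 2-groupoids in regular Mal'tsev categories, arXiv:2411.06210.
- [G1] J. R. A. Gray, Normalizers, centralizers and action representability in semi-abelian categories, *Appl. Categ. Structures* 22 (2014), 981–1007.
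- [G2] J. R. A. Gray, More on action representability and normalizers, arXiv:2609.35122.
- [GG] M. Gran and J. R. A. Gray, Action representability of the category of internal groupoids, arXiv:2009.09486.
- [GTVV] X. García-Martínez, M. Tsishyn, T. Van der Linden and C. Vienne, Algebras with representable representations, arXiv:2002.05924.
- [J] G. Janelidze, Ideally exact categories, arXiv:2308.06574.
- [N] K. Norrie, Actions and automorphisms of crossed modules, *Bull. Soc. Math. France* 118 (1990), 129–146.
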